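# Transmitters with Energy and Battery Constraints: Dispersion, Capacity, and Paced Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter that runs on harvested energy must keep its battery nonnegative in every round and on every realization. We determine what this costs on Gaussian channels, with or without fading. With blocklength $n$, error probability $\varepsilon$ and battery size $B$, the largest number of nats that can be sent is
$$nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)-\Theta(n/B^2)\pm O(\log n)$$
for explicit constants $C$ and $V$. For $B=\infty$, this settles the dispersion of the energy-harvesting Gaussian channel, for which only non-matching bounds were known. It also gives the dispersion of fading channels with causal power control. For finite $B$, the capacity is $C-\Theta(1/B^2)$. Our codes adapt a pacing idea that Lucier, Pattathil, Slivkins and Zhang developed for autobidding.

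## 1 Introduction

Many wireless devices draw their power from the environment. A typical example is a sensor that charges a small battery from a solar cell and reports its readings in short packets. Such a device faces two constraints. It cannot spend energy that has not yet arrived, and it loses whatever does not fit in the battery. Both bind on every realization of a random process that the device sees only as it unfolds, and that the receiver does not see at all.

With long packets and an unlimited battery, these constraints are free. The capacity equals that of a Gaussian channel whose power budget is the mean harvest (Ozel and Ulukus, 2012). For finite packets, the standard measure of loss is the *dispersion* $V$, which determines the $\sqrt n$ term in the optimal message size (Hayashi, 2009; Polyanskiy et al., 2010). A line of work has shown that the loss under energy harvesting has order $\sqrt n$ (Fong et al., 2016, 2018, 2019; Shenoy and Sharma, 2021). The upper and lower bounds on its coefficient differ, and to the best of our knowledge the dispersion has remained open.

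Less is known for a finite battery. The capacity has multi-letter characterizations, and approximations up to an additive constant (Dong et al., 2015; Shaviv et al., 2016). These do not say how fast it approaches its limit as the battery grows. How much, then, does a transmitter lose to a finite packet and a finite battery?

**Our contributions.** We answer both questions with one expansion, uniform in the blocklength and the battery size (Theorems 5.1 and 5.2). It has four consequences.

- The energy-harvesting Gaussian channel with unit noise, harvest $E$ and mean harvest $P$ has dispersion
$$V=\frac{P(P+2)}{2(1+P)^2}+\frac{\operatorname{Var}(E)}{4(1+P)^2}. \tag{1.1}$$
The remainder is $O(\log n)$.
- We obtain the dispersion of the fading channel of Goldsmith and Varaiya (1997), with causal knowledge of the fading and a power constraint on each codeword. Multiple antennas and block fading are covered.
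- The capacity with battery size $B$ is $C-\Theta(1/B^2)$, even if the harvest is constant.
- The infinite-battery $\sqrt n$ term is attainable if and only if $B/n^{1/4}\to\infty$.

Our converse holds even if both terminals know all future gains and arrivals. With an unlimited battery, such foresight is therefore worth only $O(\log n)$ nats.

**Our techniques.** Lucier et al. (2024) study a bidder who must satisfy two cumulative constraints with probability one. Their algorithm keeps one multiplier per constraint, each encoding that constraint's accumulated slack. It scales its bid by the larger multiplier, and updates both from the realized outcome.

We treat a codeword as a stream of requests for energy, and pace it in the same way. One multiplier tracks the distance to an empty battery, and the other the distance to a full one. The receiver ignores the pacing and decodes as if the original codeword had been sent.

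The analysis rests on an exact identity for the decoder's score. To first order, rescaling a symbol changes the score by a fixed price times the change in energy. Summed over time, these changes depend only on the total energy spent, which pacing keeps close to the total harvest. What remains is quadratic in the multipliers, and a potential argument bounds it.

**Discussion.** We assume i.i.d. rounds, a finite third moment for the harvest, and a finite mean for the gains. Rayleigh fading is allowed. We determine $V$ exactly, but not the constant in $\Theta(n/B^2)$ or the coefficient of $\log n$.

## 2 Further Discussion of Related Work

**Energy harvesting at finite blocklength.** Ozel and Ulukus (2012) introduced two schemes. *Save-and-transmit* charges the battery before sending, and *best-effort* skips symbols that it cannot afford. Rajesh et al. (2014) extended the capacity result to fading. Fong et al. (2016) bounded the loss of save-and-transmit by $O(\sqrt{n\log n})$.

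The closest works to ours are Shenoy and Sharma (2021) and Fong et al. (2018). They reduced the loss to $O(\sqrt n)$ and proved converses of the same order. Fong et al. (2019) refined the analysis of both schemes. These converses treat the total harvest as a random power budget. Ours starts from the same relaxation, and for the unfaded channel with $B=\infty$ our contribution is the matching code.

**Fading.** The dispersion is known when only the receiver sees the fading (Polyanskiy and Verdú, 2011; Collins and Polyanskiy, 2019). It is also known for discrete channels without cost constraints when both terminals see the state (Tomamichel and Tan, 2014). Yang et al. (2015) treat quasi-static fading under a long-term power constraint. For power control across many fading blocks, Deekshith and Sharma (2018) give upper and lower bounds with different second-order terms.

**Finite storage.** Jog and Anantharam (2016) study a constant harvest with a finite battery, under the name $(\sigma,\rho)$-power constraint. Inverse-square laws, sometimes with logarithmic factors, are familiar in buffer and power control (Tse, 1994; Berry and Gallager, 2002; Srivastava and Koksal, 2013). So is a logarithmic loss from a finite horizon (Lueker, 1998). Our Lemma 4.3 belongs to this tradition.

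Those models postulate a concave reward, or a convex cost, in each round. The resulting throughput bounds capacity from above, but was known to be achievable by a code only up to an additive constant (Shaviv et al., 2016). It also shows no loss for a constant harvest without fading, where the capacity does drop.

**Pacing.** The algorithm of Lucier et al. (2024) builds on budget pacing by Balseiro and Gur (2019) and on its analysis by Gaitonde et al. (2023). Appendix A compares it with our rule.

## 3 Model and Preliminaries

There are $n$ rounds, each consisting of a fixed number $d$ of real channel uses. We index rounds by $t$ and uses by $j$. We write $j\in t$ for the uses in round $t$, and $j\in I$ for the uses in a set $I$ of rounds. The channel is
$$Y_j=\sqrt{H_j}\,X_j+Z_j,$$
where the $Z_j$ are independent standard Gaussians.

The *state* of round $t$ consists of its gains $H_j\ge0$ and its harvest $E_t\ge 0$. States are i.i.d. across rounds and independent of the noise. The components of a state may be correlated. Complex, block-fading and multi-antenna channels take this form after a singular value decomposition.

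**Assumption 3.1.** $P:=\mathbb E[E_t]>0$, $\ \mathbb E[E_t^3]<\infty$, and $0<\mathbb E\sum_{j\in t}H_j<\infty$.

**Constraints.** The battery has size $B\in[1,\infty]$ and initial level $b_0=0$. Let $S_t=\sum_{j\in t}X_j^2$. For every message and every realization, we require
$$S_t\le b_{t-1}+E_t,\qquad b_t=\min\{B,\ b_{t-1}+E_t-S_t\}. \tag{3.1}$$

**Objective.** The message is uniform on $\{1,\dots,M\}$ and independent of states and noise. The inputs in round $t$ are a function of the message and the states of rounds $1,\dots,t$. The decoder sees the outputs and the gains, but not the harvest. Let $M^*(n,\varepsilon,B)$ be the largest $M$ for which some code has average error probability at most $\varepsilon$. The capacity $C_B$ is the supremum of rates, in nats per round, achievable with vanishing error probability.

**Water-filling.** Let $p_j=(\nu-1/H_j)^+$, with $p_j=0$ if $H_j=0$. The level $\nu$ is chosen so that $\mathbb E\sum_{j\in t}p_j=P$. Put
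$$s_j=H_jp_j,\qquad \lambda=\frac1{2\nu},\qquad q_j=\min\{1,\nu H_j\}.$$
We think of $\lambda$ as the price of energy in nats. Since $1+s_j=\max\{1,\nu H_j\}$, we have
$$\frac{H_j}{2(1+s_j)}=\lambda q_j,\qquad \frac{s_j}{2(1+s_j)}=\lambda p_j,\qquad q_j=1\text{ whenever }p_j>0. \tag{3.2}$$

**Definition 3.2.** The *value* of round $t$ is
$$\Xi_t=\lambda E_t+\sum_{j\in t}\Big(\tfrac12\log(1+s_j)-\lambda p_j\Big).$$
We set
$$C=\mathbb E[\Xi_t]=\mathbb E\sum_{j\in t}\tfrac12\log(1+s_j),\qquad V=\operatorname{Var}(\Xi_t)+\mathbb E\sum_{j\in t}\frac{s_j(s_j+2)}{2(1+s_j)^2}.$$

Assumption 3.1 implies that $V>0$ and that $\Xi_t$ has a finite third moment. We write $\Phi$ for the standard Gaussian distribution function. Constants in $O(\cdot)$ depend only on $d$ and the law of the state. Those in $O_\varepsilon(\cdot)$ may also depend on $\varepsilon$. No constant depends on $n$ or $B$.

## 4 Warmup: Pacing a Battery without Coding

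We first set the channel aside. In each of $N$ rounds, the transmitter harvests $E_t$ and receives a *demand* $D_t\ge0$ with the same mean. It wants to use nearly all of the harvest while keeping $(\sqrt{S_t}-\sqrt{D_t})^2$ small.

**Example 4.1.** Let $B=\infty$ and $E_t=1$, and let $D_t$ be $0$ or $2$ with equal probability. Suppose each demand is served as fully as possible. The battery is then a reflected random walk, and $\Theta(\sqrt N)$ demands are cut in expectation, each at constant cost. Spreading a deficit of $\sqrt N$ evenly over all rounds would cost only $O(1)$.

This suggests making small corrections well before they are forced. Algorithm 1 does so using a ledger $z_t$, which is a lower bound on the battery level. The ledger's ceiling falls to zero at the horizon, so that stored energy gets spent.

> **Algorithm 1: Pacing under Energy and Battery Constraints**
>
> *Input:* horizon $N$, battery size $B$, parameter $\kappa\ge1$.
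>
> *Initialization:* $z_0=0$, and ceilings $\beta_t=\min\{B,\sqrt{N-t}\}$ for $t=0,\dots,N$.
>
> For $t=1,\dots,N$:
>
> 1. Compute $\mu_t^-=\dfrac{\kappa}{\kappa+z_{t-1}}$ and $\mu_t^+=\dfrac{\kappa}{\kappa+\beta_{t-1}-z_{t-1}}$.
> 2. Follow the larger multiplier: set $a_t=-\mu_t^-$ if $\mu_t^-\ge\mu_t^+$, and $a_t=\mu_t^+$ otherwise.
> 3. Observe $E_t$ and $D_t$, and spend $S_t=\min\{(1+a_t)D_t,\ z_{t-1}+E_t\}$.
> 4. Write off $O_t=(z_{t-1}+E_t-S_t-\beta_t)^+$, and set $z_t=z_{t-1}+E_t-S_t-O_t$.

As the ledger empties, $\mu_t^-$ rises to the safe level $1$, at which nothing is spent. The following two lemmas are proved in Appendix C.

**Lemma 4.2.** For every input sequence and every initial battery level, Algorithm 1 satisfies (3.1). Moreover, $\sum_tS_t=\sum_tE_t-\sum_tO_t$.

**Lemma 4.3.** Let $(E_t,D_t,W_t)$ be i.i.d. nonnegative triples with $\mathbb E[E_t]=\mathbb E[D_t]=P>0$. Suppose that $\mathbb E[E_t^3]$ and $\mathbb E[(1+W_t)(1+D_t)^3]$ are finite. Run Algorithm 1 with
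$$\kappa=\max\Big\{1,\ \frac{32\,\mathbb E[(1+E_t+2D_t)^3]+3}{P}\Big\}.$$
Then for all $N\ge2$ and $B\in[1,\infty]$,
$$\mathbb E\sum_{t=1}^N\Big(O_t+W_t\big(\sqrt{S_t}-\sqrt{D_t}\big)^2\Big)=O\Big(\frac N{B^2}+\log N\Big).$$
The constant depends only on the law of the triple.

## 5 Coding under Energy and Battery Constraints

We now return to the channel. In both theorems, $\varepsilon\in(0,1)$ is fixed, $B\in[1,\infty]$ is arbitrary, and $n$ exceeds a threshold that does not depend on $B$.

### 5.1 Achievability Guarantees

**Theorem 5.1.** Under Assumption 3.1,
$$\log M^*(n,\varepsilon,B)\ \ge\ nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)-O_\varepsilon\Big(\frac n{B^2}+\log n\Big).$$
Moreover, $C_B\ge C-O(1/B^2)$.

**Proof intuition.** We pass an i.i.d. Gaussian codeword through Algorithm 1. Such codebooks are normally suboptimal at second order, because the random energy of a codeword adds variance to the decoder's score. Pacing replaces that energy by the harvest, which yields exactly the variance $V$.

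Lemma 4.3 bounds the cost of pacing only in expectation. To turn this into a sharp bound on the error probability, we restart the algorithm at the midpoint. The cost incurred in each half is then independent of the score in the other half.

### 5.2 Converse Analysis

**Theorem 5.2.** Under Assumption 3.1, there is a constant $c>0$, independent of $\varepsilon$, such that
$$\log M^*(n,\varepsilon,B)\ \le\ nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)-c\,\frac n{B^2}+O_\varepsilon(\log n).$$
This holds even if both terminals know all states in advance. For $B=\infty$, it holds even if (3.1) is relaxed to $\sum_tS_t\le\sum_tE_t$.

**Proof intuition.** A code loses rate whenever its output can be told apart from the water-filling output distribution. We use two tests. The first detects codewords that shift energy between fading states so as to change the variance of the score. The second looks at windows of order $B^2$ rounds. In such a window, the energy spent is within about $B$ of the harvest, unless energy is wasted. The received energy then fluctuates too little. Either way, a typical window costs a constant number of nats.

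### 5.3 Dispersion and Capacity

**Corollary 5.3.** The optimal message size satisfies $\log M^*=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+O_\varepsilon(\log n)$ in the following settings.

1. The battery is unlimited. If $d=1$ and $H_j\equiv1$, then $C=\frac12\log(1+P)$ and $V$ is given by (1.1).
2. The gains are known causally, and the only constraint is $\sum_tS_t\le nP$ on every realization. Here $C$ and $V$ are computed with $E_t\equiv P$.

*Proof.* Apply both theorems with $B=\infty$. In the unfaded case, $\nu=1+P$. For the second setting, a code that satisfies (3.1) with $E_t\equiv P$ is feasible, and the last sentence of Theorem 5.2 gives the converse. ∎

**Corollary 5.4.** For $B\ge1$, we have $C-C_B=\Theta(1/B^2)$. For battery sizes $B_n\ge1$,
$$\log M^*(n,\varepsilon,B_n)=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+o(\sqrt n)\quad\Longleftrightarrow\quad B_n/n^{1/4}\to\infty .$$

*Proof.* Dividing Theorem 5.2 by $n$ gives $C_B\le C-c/B^2$, and Theorem 5.1 gives the matching bound. By the two theorems, the expansion holds exactly when $n/B_n^2=o(\sqrt n)$. ∎

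**Remark 5.5.** Fong et al. (2018) also consider an unfaded channel with $B=\infty$ in which the same random amount arrives at each of $d$ consecutive uses. For fixed $d$, the dispersion per use is (1.1) with $\operatorname{Var}(E)$ multiplied by $d$. Indeed, Theorem 5.1 applies if the transmitter idles for one round and then uses each round's harvest one round late. The converse depends only on the total harvest.

## 6 Proof of Theorem 5.1 (Achievability)

**Step 1: The code.** For each message, draw an independent codeword $(U_j)$ of i.i.d. standard Gaussians. Define the *nominal* symbols and the demands by
$$\bar X_j=\sqrt{p_j}\,U_j,\qquad D_t=\sum_{j\in t}\bar X_j^2 .$$
Split the rounds into consecutive *segments*, specified below, and run a fresh copy of Algorithm 1 on each. In round $t$, send $X_j=\sqrt{S_t/D_t}\,\bar X_j$, or zero if $D_t=0$. This encoder is causal. By Lemma 4.2, it is feasible for every codebook.

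The decoder gives a codeword $(u_j)$ the score $\sum_j\iota_j(u_j)$, where
$$\iota_j(u)=\tfrac12\log(1+s_j)+\frac{Y_j^2}{2(1+s_j)}-\frac{(Y_j-\sqrt{s_j}\,u)^2}{2}.$$
It outputs the unique message whose score exceeds a threshold $r$, if there is one. This is the threshold decoder of Shannon (1957) for the nominal symbols.

The quantity $e^{\iota_j(u)}$ is the ratio of the $\mathcal N(\sqrt{s_j}u,1)$ and $\mathcal N(0,1+s_j)$ densities at $Y_j$. Its average over a standard Gaussian $u$ is $1$, whatever $Y_j$ is. A wrong codeword is independent of the outputs and gains, so by Markov's inequality it passes the threshold with probability at most $e^{-r}$.

Take $M=\lceil e^r/n\rceil$, and from now on let $(U_j)$ be the transmitted codeword. Then $\log M\ge r-\log n$, and some codebook has error probability at most
$$\Pr\Big[\sum_j\iota_j(U_j)\le r\Big]+\frac1n. \tag{6.1}$$

**Step 2: Pricing the energy.** Let $\Delta_j=\sqrt{H_j}(X_j-\bar X_j)$. Then
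$$Y_j-\sqrt{s_j}U_j=Z_j+\Delta_j,\qquad Y_j^2=H_jX_j^2+2(\sqrt{s_j}U_j+\Delta_j)Z_j+Z_j^2 .$$
Since $X_j=0$ whenever $p_j=0$, (3.2) gives $H_jX_j^2/(2(1+s_j))=\lambda X_j^2$. Substituting,
$$\iota_j(U_j)=\tfrac12\log(1+s_j)+\frac{2\sqrt{s_j}U_jZ_j-s_jZ_j^2}{2(1+s_j)}+\lambda X_j^2-\frac{s_j\Delta_jZ_j}{1+s_j}-\frac{\Delta_j^2}{2}. \tag{6.2}$$

Define
$$L_t=\lambda E_t+\sum_{j\in t}\Big(\tfrac12\log(1+s_j)+\frac{2\sqrt{s_j}U_jZ_j-s_jZ_j^2}{2(1+s_j)}\Big).$$
Given the state, $L_t$ has mean $\Xi_t$ by (3.2), and variance $\sum_{j\in t}\frac{4s_j+2s_j^2}{4(1+s_j)^2}$. So the $L_t$ are i.i.d. with mean $C$, variance $V$, and a finite third moment.

Sum (6.2) over a segment of length $N\ge 2$, and use the identity in Lemma 4.2. The score of the segment is at least $\sum_tL_t-R$, where
$$R=\lambda\sum_tO_t+\frac12\sum_j\Delta_j^2+\Big|\sum_j\frac{s_j\Delta_jZ_j}{1+s_j}\Big| .$$
The variable $R$ depends only on the states, codeword entries and noise of this segment.

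Let $W_t=\max_{j\in t}H_j$. Then $\sum_{j\in t}\Delta_j^2\le W_t(\sqrt{S_t}-\sqrt{D_t})^2$. The hypotheses of Lemma 4.3 hold, because $\mathbb E[D_t]=P$, $D_t\le\nu\sum_{j\in t}U_j^2$, and the $U_j$ are independent of the state. The $\Delta_j$ are independent of the noise, so the last term of $R$ has expectation at most $(\mathbb E\sum_j\Delta_j^2)^{1/2}$. Therefore
$$\mathbb E[R]=O(N/B^2+\log N). \tag{6.3}$$

**Step 3: Fixed error probability.** Use two segments, of lengths $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, with remainders $R_1$ and $R_2$. Write $L=\sum_{t\le n}L_t$ and $\Lambda=n/B^2+\log n$. Then
$$\Pr[L-R_1-R_2\le r]\ \le\ \Pr[L\le r]+\sum_{i=1,2}\Pr[r<L\le r+2R_i].$$

By the Berry–Esseen theorem, the sum of the $L_t$ over one segment falls in any given interval of length $w$ with probability $O((1+w)/\sqrt n)$. Condition on segment $i$ and apply this to the other segment. With (6.3), we get $\Pr[r<L\le r+2R_i]=O(\Lambda/\sqrt n)$. Applying Berry–Esseen to $L$ as well, we bound (6.1) by
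$$\Phi\Big(\frac{r-nC}{\sqrt{nV}}\Big)+\frac{c_0\Lambda}{\sqrt n}$$
for some constant $c_0$.

Suppose first that $c_0\Lambda/\sqrt n\le\varepsilon/2$. Take $r=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon-c_0\Lambda/\sqrt n)$. The error probability is at most $\varepsilon$. Since $\Phi^{-1}$ is Lipschitz on $[\varepsilon/2,\varepsilon]$, the claimed bound follows.

Otherwise $\sqrt n=O_\varepsilon(\Lambda)$, and so $\mathbb E[\,|L-nC|+R_1+R_2]=O_\varepsilon(\Lambda)$. By Markov's inequality, some $r=nC-O_\varepsilon(\Lambda)$ makes (6.1) at most $\varepsilon/2+1/n\le\varepsilon$. The claimed bound follows again, since now $\sqrt{nV}\,|\Phi^{-1}(\varepsilon)|=O_\varepsilon(\Lambda)$.

**Step 4: Capacity.** Use segments of a fixed length $N$, and ignore any incomplete last segment. The remainders are i.i.d. By the law of large numbers and (6.1), every rate below $C-\mathbb E[R]/N$ is achievable. Letting $N\to\infty$ in (6.3) gives $C_B\ge C-O(1/B^2)$. ∎

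## 7 Proof of Theorem 5.2 (Converse)

Fix a code whose encoder and decoder may depend on all states. In this section, *conditionally* means given the states and the message. The inputs $x_j$ are then fixed, and only the noise is random. Let $\mathsf W$ be the conditional density of the outputs. Given the states, let $Q_0$ be the law under which the $Y_j$ are independent $\mathcal N(0,1+s_j)$.

For a set $I$ of rounds, write $E(I)=\sum_{t\in I}E_t$. Call $I$ *typical* if
$$E(I)\le2P|I|,\qquad \sum_{j\in I}\frac{s_j^2}{2(1+s_j)^2}\ge\zeta d|I|,\qquad \sum_{j\in I}\frac1{2(1+s_j)^2}\ge\zeta d|I| .$$
Here $\zeta\in(0,\frac14]$ is a constant so small that the last two sums have expectation at least $2\zeta d|I|$. By Chebyshev's inequality, $I$ is typical with probability $1-O(1/|I|)$.

**Step 1: The likelihood ratio.** Expanding the Gaussian densities and using (3.2),
$$\log\frac{\mathsf W(Y)}{Q_0(Y)}=\Xi-\lambda u+F, \tag{7.1}$$
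where $\Xi=\sum_{t\le n}\Xi_t$ and
$$u=\sum_tE_t-\sum_jq_jx_j^2\ \ge0,\qquad F=\sum_j\Big(\frac{\sqrt{H_j}\,x_jZ_j}{1+s_j}-\frac{s_j(Z_j^2-1)}{2(1+s_j)}\Big).$$

Put $g_j=H_j/(1+s_j)^2\le2\lambda$ and $T_I=\sum_{j\in I}g_j(x_j^2-p_j)$. We drop the subscript $I$ when it is the set of all rounds. Conditionally, $F$ has mean zero and variance
$$\sigma^2=\sum_j\Big(g_jx_j^2+\frac{s_j^2}{2(1+s_j)^2}\Big)=\sigma_0^2+T,\qquad\text{where } \sigma_0^2=\sum_j\frac{s_j(s_j+2)}{2(1+s_j)^2}. \tag{7.2}$$

**Step 2: Two statistics of the output.** Let $\chi_j=Y_j^2/(1+s_j)-1$, and define
$$A_I=\sum_{j\in I}\frac{\chi_j}{1+s_j},\qquad J_I=\sum_{j\in I}\Big(\frac{\chi_j}2+\lambda p_j\Big)-\lambda E(I).$$
Both are functions of the outputs and states alone. Under $Q_0$, the $\chi_j$ are independent centered chi-square variables. So $A_I$ has mean zero and variance at most $2d|I|$, and $J_I$ has variance $d|I|/2$.

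On the true channel,
$$\chi_j=\frac{H_j(x_j^2-p_j)+2\sqrt{H_j}\,x_jZ_j+(Z_j^2-1)}{1+s_j}.$$
Hence, conditionally,
$$\mathbb E[A_I]=T_I,\qquad \operatorname{Var}(A_I)\le8\lambda\sum_{j\in I}x_j^2+2d|I|, \tag{7.3}$$
$$\mathbb E[J_I]=\lambda\Big(\sum_{j\in I}q_jx_j^2-E(I)\Big), \tag{7.4}$$
$$\operatorname{Var}(J_I)=\sum_{j\in I}\Big(g_jx_j^2+\frac1{2(1+s_j)^2}\Big)=\frac{d|I|}2+T_I-\sum_{j\in I}\frac{s_j^2}{2(1+s_j)^2}. \tag{7.5}$$
Under either law, the centered versions of $A_I$ and $J_I$ have the form required by Lemma B.3. So does $F$ on the true channel.

**Step 3: Testing for a small battery.** Suppose $B<\infty$. Let $m=\lceil KB^2\rceil$ for a constant $K\ge1$, and take $k=\lfloor n/m\rfloor$ disjoint *windows* of $m$ consecutive rounds. For a window $I$, let $u_I$ be the energy lost to overflow during $I$, plus $\sum_{j\in I}(1-q_j)x_j^2$. Conservation of energy and (7.4) give
$$\sum_Iu_I\le u,\qquad |\mathbb E[J_I]|\le\lambda(B+u_I),\qquad \sum_{j\in I}x_j^2\le B+E(I). \tag{7.6}$$
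Define the event
$$\Gamma_I=\{|J_I|\le\sqrt{dm}\}\ \cup\ \{|A_I|\ge\zeta dm/4\}.$$

**Lemma 7.1.** There are constants $\alpha,\eta>0$ with $\alpha+\eta\le1$ such that, for all sufficiently large $K$:

1. $Q_0(\Gamma_I)\le\alpha$ for all states.
2. If $I$ is typical and $u_I\le1$, then $\Gamma_I$ has conditional probability at least $\alpha+\eta$.

*Proof.* For a standard Gaussian $Z$, let
$$\pi_0=\Pr[|Z|\le\sqrt2],\qquad \pi_1=\Pr\big[|Z|\le\sqrt{2/(1-\zeta)}\big]>\pi_0 .$$
Set $\eta=(\pi_1-\pi_0)/3$ and $\alpha=\pi_0+\eta$. Note that $m\ge K$ and $m\ge B$.

Shifting a centered Gaussian can only reduce its mass in a centered interval. So Lemma B.3 gives $Q_0(|J_I|\le\sqrt{dm})\le\pi_0+O(m^{-1/2})$. Chebyshev's inequality gives $Q_0(|A_I|\ge\zeta dm/4)=O(1/m)$. This proves part 1.

For part 2, (7.3) and (7.6) give $\operatorname{Var}(A_I)=O(m)$. If $|T_I|\ge\zeta dm/2$, then $\Gamma_I$ has probability $1-O(1/m)$ by Chebyshev's inequality. Otherwise, (7.5) and (7.6) give
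$$\zeta dm\le\operatorname{Var}(J_I)\le(1-\zeta)\frac{dm}2,\qquad |\mathbb E[J_I]|\le2\lambda B\le\frac{2\lambda}{\sqrt K}\sqrt{dm}.$$
By Lemma B.3, $\Gamma_I$ then has probability at least $\pi_1-O(K^{-1/2})$. Both bounds exceed $\alpha+\eta=\pi_1-\eta$ for large $K$. ∎

Fix $K$ so large that Lemma 7.1 holds and each window is atypical with probability at most $\eta/4$. Let $\omega=\min\{\eta,2\lambda\}$ and
$$\mathcal E=\exp\Big(\omega\sum_I(\mathbf 1_{\Gamma_I}-\alpha)-\frac{\omega^2k}8\Big).$$
The windows are independent under $Q_0$, so Hoeffding's lemma gives $\mathbb E_{Q_0}[\mathcal E]\le1$.

On the true channel, at most $u$ windows have $u_I>1$. So the conditional mean of $\sum_I(\mathbf 1_{\Gamma_I}-\alpha)$ is at least $\eta k-u$ minus the number of atypical windows. Apply Hoeffding's inequality to that number, and also to the conditionally independent events $\Gamma_I$. With probability at least $1-2/n^2$,
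$$\sum_I(\mathbf 1_{\Gamma_I}-\alpha)\ \ge\ \frac{3\eta k}4-u-2\sqrt{k\log n}\ \ge\ \frac{\eta k}2-u-\frac{4\log n}{\eta}.$$
Since $k\ge n/(2KB^2)-1$, on this event
$$\lambda u+\tfrac12\log\mathcal E\ \ge\ c\,\frac n{B^2}-O(\log n),\qquad\text{where } c=\frac{3\omega\eta}{32K}. \tag{7.7}$$
If $B=\infty$, set $\mathcal E=1$. Then (7.7) holds because $u\ge0$.

**Step 4: Normal approximation.** Let $\theta=\sqrt{\log n/(\zeta n)}$. We claim that, uniformly in $r$,
$$\Pr\big[\Xi+F-\theta|T|\le r\big]\ \ge\ \Phi\Big(\frac{r-nC}{\sqrt{nV}}\Big)-O(n^{-1/2}). \tag{7.8}$$

Condition on a message and on states for which the set of all rounds is typical. By (7.2), both $\sigma^2$ and $\sigma_0^2$ are at least $\zeta n$, and $|\sigma-\sigma_0|\le|T|/\sqrt{\zeta n}$. For $|z|\le\sqrt{\log n}$, it follows that $z\sigma\le z\sigma_0+\theta|T|$. So Lemma B.3 gives
$$\Pr\big[F\le z\sigma_0+\theta|T|\big]\ge\Phi(z)-O(n^{-1/2}).$$
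This extends to all real $z$ by monotonicity, since $\Phi(-\sqrt{\log n})\le n^{-1/2}$.

Let $F^0$ be $F$ with each $x_j$ replaced by $\sqrt{p_j}$. Its conditional variance is $\sigma_0^2$, so Lemma B.3 also gives $\Phi(z)\ge\Pr[F^0\le z\sigma_0]-O(n^{-1/2})$.

Take $z=(r-\Xi)/\sigma_0$ and average over states and messages. The left side of (7.8) is then at least $\Pr[\Xi+F^0\le r]-O(n^{-1/2})$. Now $\Xi+F^0$ is a sum of $n$ i.i.d. terms with mean $C$, variance $V$ and a finite third moment. The Berry–Esseen theorem gives (7.8).

**Step 5: Combining the bounds.** For large $n$ we have $2\theta\le1/4$, so Lemma B.3 gives $\mathbb E_{Q_0}[e^{2\theta|A|}]\le2n^{8d/\zeta}$. By the Cauchy–Schwarz inequality,
$$Q=Q_0\cdot\frac{e^{\theta|A|}\sqrt{\mathcal E}}{\sqrt2\,n^{4d/\zeta}}$$
has total mass at most $1$ for every sequence of states.

When the set of all rounds is typical, $\sum_jx_j^2\le2Pn$. Then (7.3) and Lemma B.3 give $\mathbb E[e^{\theta|A-T|}]\le n^{O(1)}$ conditionally. By Markov's inequality, $\theta|A|\ge\theta|T|-O(\log n)$ with overall probability $1-O(1/n)$. Together with (7.1) and (7.7), this shows that with probability $1-O(1/n)$,
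$$\log\frac{\mathsf W(Y)}{Q(Y)}\ \le\ \Xi+F-\theta|T|-c\,\frac n{B^2}+O(\log n).$$

By (7.8), we can therefore choose
$$\gamma=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)-c\,\frac n{B^2}+O_\varepsilon(\log n)$$
so that $\Pr[\log(\mathsf W/Q)\le\gamma]\ge\varepsilon+n^{-1/2}$. Lemma B.2 now yields $\log M\le\gamma+\frac12\log n$.

For $B=\infty$, the only property of the inputs that we used is $\sum_jx_j^2\le\sum_tE_t$. ∎

## 8 Conclusions and Open Problems

We determined the dispersion of Gaussian channels with harvested energy and causal power control, and the order of the loss caused by a finite battery. One scheme attains both bounds: an i.i.d. Gaussian codebook, paced by the slack in the two constraints, with a decoder that ignores the pacing.

Several questions remain. First, does $B^2(C-C_B)$ converge, and to what? Second, what is the coefficient of $\log n$, and does knowledge of the future change it? Third, our identity (6.2) relies on small rescalings having quadratic cost. Channels with finite input alphabets would need a different way of pacing a codeword.

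## A Detailed Comparison to Lucier et al. (2024)

**Algorithm.** We take three design choices from their bidder. Each multiplier is determined by one constraint's cumulative slack, the larger multiplier scales the action, and both respond to the realized spend.

Their multipliers are affine in the slack, while ours are reciprocal. The correction is thus gentle in the interior and strong near a boundary. Their two constraints both lower the bid, while ours push in opposite directions. Gaussian demands are unbounded, so we also truncate the spend at the available energy.

**Analysis.** They charge lost welfare to payments, and do not need the multipliers to converge. We charge changes in the decoder's score to energy at price $\lambda$, and likewise need no convergence or mixing. The barrier potential, the identity (6.2) and the converse have no counterpart in their paper.

## B Auxiliary Lemmas from Prior Work

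**Lemma B.1 (Berry–Esseen).** Let $L$ be a sum of $N$ i.i.d. variables with mean $C$, variance $V>0$ and third absolute central moment $\rho$. Then
$$\sup_z\big|\Pr[L\le NC+z\sqrt{NV}]-\Phi(z)\big|\le\frac{\rho}{V^{3/2}\sqrt N}.$$

**Lemma B.2 (Verdú and Han, 1994; Hayashi, 2009).** Consider a code with $M$ messages and average error probability at most $\varepsilon$. Let $Q$ be an output density of total mass at most $1$, which may depend on the states but not on the message. Then for every $\gamma$,
$$\Pr\big[\log(\mathsf W(Y)/Q(Y))\le\gamma\big]\le\varepsilon+e^\gamma/M .$$

*Proof.* Given the states, the decoding regions $\mathcal D_i$ are disjoint. The probability of decoding correctly while $\mathsf W\le e^\gamma Q$ is at most $\frac1M\sum_ie^\gamma Q(\mathcal D_i)\le e^\gamma/M$. ∎

**Lemma B.3.** Let $F=\sum_j\big(v_jZ_j+w_j(Z_j^2-1)\big)$, where the $Z_j$ are independent standard Gaussians and $|w_j|\le1$. Let $\sigma^2=\sum_j(v_j^2+2w_j^2)>0$. Then
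$$\sup_z\big|\Pr[F\le z\sigma]-\Phi(z)\big|\le\frac3\sigma,\qquad \mathbb E[e^{\theta|F|}]\le2e^{\theta^2\sigma^2}\quad\text{for }0\le\theta\le\tfrac14 .$$

*Proof.* The first bound is a standard use of Stein's method, as in Chatterjee (2009). Let $\tau=\sum_j(v_j+w_jZ_j)(v_j+2w_jZ_j)$. Gaussian integration by parts gives $\mathbb E[Ff(F)]=\mathbb E[\tau f'(F)]$ for bounded Lipschitz $f$. Also $\mathbb E[\tau]=\sigma^2$, and
$$\operatorname{Var}(\tau)=\sum_j(9v_j^2w_j^2+8w_j^4)\le9\sigma^2 .$$
The equation $f'(x)-xf(x)=\mathbf 1\{x\le z\}-\Phi(z)$ has a bounded solution with $|f'|\le1$ (Chen et al., 2011, Lemma 2.3). Hence
$$\big|\Pr[F\le z\sigma]-\Phi(z)\big|=\big|\mathbb E[f'(F/\sigma)(1-\tau/\sigma^2)]\big|\le3/\sigma .$$

For the second bound, let $|\theta|\le1/4$ and $|w|\le 1$. Then
$$\mathbb E\big[e^{\theta(vZ+w(Z^2-1))}\big]=\frac{e^{-\theta w}}{\sqrt{1-2\theta w}}\exp\Big(\frac{\theta^2v^2}{2(1-2\theta w)}\Big)\le e^{\theta^2(v^2+2w^2)} .$$
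Multiply over $j$, and add the bounds for $\theta$ and $-\theta$. ∎

## C Warm-up Proofs (Section 4)

### Proof of Lemma 4.2: never violating the constraints

By construction, $0\le z_t\le\beta_t\le B$. Hence $|a_t|\le1$ and $S_t\ge0$. We show by induction that $b_t\ge z_t$. This holds initially, since $z_0=0$. If $b_{t-1}\ge z_{t-1}$, then $S_t\le z_{t-1}+E_t\le b_{t-1}+E_t$, and
$$b_t=\min\{B,\ b_{t-1}+E_t-S_t\}\ \ge\ \min\{\beta_t,\ z_{t-1}+E_t-S_t\}=z_t .$$
The identity follows by summing the ledger updates, since $z_0=z_N=0$. ∎

### Proof of Lemma 4.3: the cost of pacing

We use the potential
$$\Psi_t=-\log(\kappa+z_t)-\log(\kappa+\beta_t-z_t).$$
Fix a round $t$, condition on the past, and abbreviate
$$\ell=\kappa+z_{t-1},\qquad h=\kappa+\beta_{t-1}-z_{t-1},\qquad y=y_t=\min\{\ell,h\},\qquad \bar y=\max\{\ell,h\}.$$
Thus $|a_t|=\kappa/y$ and $\bar y\ge\beta_{t-1}/2$. Also let
$$\xi=E_t-(1+a_t)D_t,\qquad \delta=\beta_{t-1}-\beta_t,\qquad G=1+E_t+2D_t .$$
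We have $\beta_{t-1}\ge1$ and $\beta_{t-1}^2-\beta_t^2\le1$. Hence $0\le\delta\le1/\beta_{t-1}\le1$ and $|\xi|+\delta\le G$. The new ledger $z_t$ is the projection of $z_{t-1}+\xi$ onto $[0,\beta_t]$.

**Step 1: A pathwise inequality.** We claim that
$$\Psi_t-\Psi_{t-1}\ \le\ -\frac\xi\ell+\frac{\xi+\delta}h+\frac{16\,G^3}{y^2}. \tag{C.1}$$

Suppose first that $G\le y/2$. Then $z_{t-1}+\xi$ lies in the domain of the convex function $z\mapsto-\log(\kappa+z)-\log(\kappa+\beta_t-z)$. This function is minimized at $\beta_t/2$, so projecting onto $[0,\beta_t]$ does not increase it. Therefore
$$\Psi_t-\Psi_{t-1}\le-\log\Big(1+\frac\xi\ell\Big)-\log\Big(1-\frac{\xi+\delta}h\Big).$$
Now use $-\log(1+x)\le-x+x^2$ for $|x|\le\frac12$. The quadratic terms total at most $2G^2/y^2$, and $G\ge1$, so (C.1) holds.

Suppose next that $G>y/2$. Each argument of a logarithm in $\Psi$ stays at least $1$ and falls by at most $G$. So $\Psi_t-\Psi_{t-1}\le2G$. The two linear terms in (C.1) sum to at least $-2G$. Since $4G\le16G^3/y^2$, (C.1) holds again.

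**Step 2: Summing the drift.** We have $\mathbb E[\xi]=-a_tP$. The sign of $a_t$ points away from the nearer boundary, so
$$\mathbb E\Big[-\frac\xi\ell+\frac\xi h\Big]=-\frac{\kappa P}y\Big(\frac1y-\frac1{\bar y}\Big)\le-\frac{\kappa P}{2y^2}+\frac{\kappa P}{2\bar y^2}\le-\frac{\kappa P}{2y^2}+\frac{2\kappa P}{\beta_{t-1}^2}.$$
Also $\delta/h\le1/(2y^2)+1/(2\beta_{t-1}^2)$. Our choice of $\kappa$ ensures that $\kappa P/2\ge16\,\mathbb E[G^3]+3/2$. Taking expectations in (C.1),
$$\mathbb E[\Psi_t-\Psi_{t-1}\mid\text{past}]\ \le\ -\frac1{y_t^2}+\frac{2\kappa P+1}{\beta_{t-1}^2}.$$
Sum over $t$, and note that $\Psi_0\le-2\log\kappa=\Psi_N$. This gives
$$\mathbb E\sum_{t=1}^N\frac1{y_t^2}\ \le\ (2\kappa P+1)\sum_{t=1}^N\Big(\frac1{B^2}+\frac1{N-t+1}\Big)=O\Big(\frac N{B^2}+\log N\Big). \tag{C.2}$$

**Step 3: Charging the costs.** For $x,y>0$, we have $(x-y)^+\le x^3/y^2$. The write-off therefore satisfies
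$$O_t=(z_{t-1}+\xi-\beta_t)^+\le(G+\kappa-y)^+\le\frac{(G+\kappa)^3}{y^2}.$$
Similarly, the shortfall $\phi_t=(1+a_t)D_t-S_t$ satisfies
$$0\le\phi_t\le(2D_t-z_{t-1})^+\le(2D_t+\kappa-y)^+\le\frac{(2D_t+\kappa)^3}{y^2}.$$
Using $|\sqrt{1+a}-1|\le|a|$ and $(\sqrt x-\sqrt{x'})^2\le|x-x'|$, we obtain
$$\big(\sqrt{S_t}-\sqrt{D_t}\big)^2\le2a_t^2D_t+2\phi_t\le\frac{2\kappa^2D_t+2(2D_t+\kappa)^3}{y^2}.$$

The triple $(E_t,D_t,W_t)$ is independent of $y_t$. By the moment assumptions, the expected cost of round $t$ is $O(\mathbb E[y_t^{-2}])$. The lemma now follows from (C.2). ∎
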